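# On the motive of a semi-abelian scheme and its symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moonen decomposed the Chow motive of an abelian scheme under its endomorphisms and under a Lie algebra of Lefschetz operators. Results of Ancona and O'Sullivan lift all algebraic symmetries of the cohomology to the motive. We extend these theorems to semi-abelian schemes of constant toric rank and to arbitrary 1-motives, whose motives are mixed and whose symmetry groups are not reductive. We construct a canonical class of morphisms of Voevodsky motives that is closed under the tensor operations and injects into cohomology. In characteristic 0 it represents every motivic class. As an application, Beilinson's Hodge conjecture holds in all bidegrees for a complex semi-abelian variety if and only if the usual Hodge conjecture holds for its abelian quotient.

## Introduction

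**0.1.** Let $X\to S$ be an abelian scheme. Deninger and Murre [DM] split its Chow motive into eigenspaces for multiplication by integers. Moonen [Mo, Theorems 1–3] refined this to an isotypic decomposition under the units of the endomorphism algebra. He also constructed an action of a Lie algebra $\mathfrak{sp}(X\times X^t)$ and described its isotypic components in terms of smaller motives, their cores.

Ancona [An] lifts every decomposition of the cohomology under the Lefschetz group. The strongest result of this kind is O'Sullivan's [OS]: every cycle modulo numerical equivalence has a canonical, *symmetrically distinguished*, lift to the Chow group. Later work concerns integral coefficients [H+], [Ka] and singular fibres [MSY].

These theorems rest on the semisimplicity of pure motives. For a semi-abelian scheme the Deninger–Murre decomposition still exists [AEH], [AHP], but the cohomology is not semisimple, and O'Sullivan's splitting theorem sees only a semisimple quotient of the category it generates. Our purpose is to lift everything.

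**0.2.** Let $S$ be a regular, connected, separated, noetherian scheme of finite dimension. Let $\mathrm{DM}(S)$ be the category of motives over $S$ with rational coefficients. A *semi-abelian scheme* will be an extension of an abelian scheme by a torus. More generally, let $X=[L\to G]$ be a Deligne 1-motive over $S$. It defines an object $H^1(X)$ of $\mathrm{DM}(S)$, and we put

$$H^i(X)=\wedge^iH^1(X),\qquad R(X/S)=\bigoplus_i H^i(X)[-i].$$

For $X=G$ this is the cohomological motive of $G$.

A *tensor construction* is an object presented by a formula in objects $H^1(X)$, using direct sums, tensor products, duals, Tate twists and Schur functors. Write $\omega$ for $\ell$-adic cohomology at the geometric generic point of $S$.

**Theorem 1.** — *For tensor constructions $M,N$ there are canonical finite-dimensional subspaces $\mathrm{DHom}(M,N)\subset\mathrm{Hom}_{\mathrm{DM}(S)}(M,N)$ of distinguished morphisms, with the following properties.*

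*(i) They are stable under composition, direct sums, tensor products, duals and base change. Every morphism $H^1(X)\to H^1(X')$ is distinguished. On abelian schemes one recovers the symmetrically distinguished cycles.*

*(ii) The functor $\omega$ is injective on $\mathrm{DHom}(M,N)$.*

*(iii) If $S$ is smooth over a field of characteristic $0$, or if its function field is finitely generated over $\mathbb Q$, then*

$$\mathrm{Hom}_{\mathrm{DM}(S)}(M,N)=\mathrm{DHom}(M,N)\oplus\mathrm{Ker}(\omega).$$

This gives the extension of Moonen's theorems. See Section 5 for the precise statements.

**Theorem 2.** — *Let $X$ be a 1-motive over $S$.*

*(i) For every simple subalgebra $D\subset \mathrm{End}(H^1(X))$ there is a unique $D^*$-isotypic decomposition $R(X/S)=\bigoplus_\xi R^{(\xi)}$. Its non-zero terms are indexed exactly by the admissible weights, and they satisfy Poincaré and Fourier duality.*

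*(ii) The Lie algebra $\mathfrak g$ of $X$, which is $\mathfrak{sp}(X\times X^t)$ for an abelian scheme, acts canonically on $R(X/S)$. Under a graded Levi factor of $\mathfrak g$ there is a unique isotypic decomposition, and each component is the tensor product of a core and an irreducible representation.*

*(iii) For $S$ as in Theorem 1(iii), every direct sum decomposition of $R(X/S)$ is conjugate to a distinguished one with the same cohomology, and that distinguished decomposition is unique.*

**0.3.** The next result identifies the distinguished morphisms inside cohomology. We consider two situations, each with a realization $\rho$ to a Tannakian category $\mathcal R$ over a field $\Lambda$.

- **(H)** $S$ is smooth and quasi-projective over $\mathbb C$. Here $\Lambda=\mathbb Q$, and $\mathcal R$ consists of the admissible variations of mixed Hodge structure.
- **(T)** The function field of $S$ is finitely generated, of characteristic different from $\ell$. Here $\Lambda=\mathbb Q_\ell$, and $\mathcal R$ consists of the continuous representations of its absolute Galois group.

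**Theorem 3.** — *In situation (H) or (T), a morphism $\rho M\to\rho N$ in $\mathcal R$ is the realization of a distinguished morphism if and only if this is true of its associated graded for the weight filtration.*

The extension data therefore create no new obstruction to being motivic. If the Hodge tensors of the pure part of $X$ are algebraic, the whole Tannakian category generated by $\rho H^1(X)$ lifts to $\mathrm{DM}(S)$; see Corollary 4.5. This is the mixed form of Ancona's theorem.

**Theorem 4.** — *Let $G$ be a complex semi-abelian variety with abelian quotient $A$. The cycle map*

$$H^i_{\mathcal M}(G,\mathbb Q(j))\to \mathrm{Hom}_{\mathrm{MHS}}\bigl(\mathbb Q,H^i(G,\mathbb Q(j))\bigr)$$

*is surjective for all $i,j$ if and only if the Hodge conjecture holds for $A$.*

Arapura and Kumar [ArK] proved surjectivity for $i=j$. André [A] showed that the Hodge tensors of a 1-motive are morphisms of Nori motives, which does not produce classes in motivic cohomology. In Theorem 6.3 we also extend Moonen's two injectivity theorems, for the cycle class map and for the Abel–Jacobi map.

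**0.4.** The proof has three steps. We lift O'Sullivan's functor to the level of ∞-categories, using a theorem of Iwanari [Iw]. Motivic cohomology then becomes a commutative differential graded algebra in pure motives. Finally we build the first two stages of its minimal model, which involve only units and line bundles and so need no vanishing conjecture.

The passage from minimal models to Tannakian categories follows Bloch–Kriz [BK] and Kriz–May [KM]. Lemma 4.2 is a form of the Kummer theory of 1-motives, due to Ribet, Bertolin and Jossen; see [Be], [Jo]. For the embedding of 1-motives themselves in $\mathrm{DM}$, see [BVK], [PL].

We do not prove that every morphism of tensor constructions is distinguished. For abelian varieties this is Beauville's conjecture that $\mathrm{CH}_{(0)}$ injects into cohomology. We also do not treat families whose toric rank varies.

*Conventions.* Coefficients are rational, and tensor functors are $\mathbb Q$-linear and symmetric. The Tate object $\mathbf 1(1)$ carries no shift, so the twist used for Chow motives is $(1)[2]$. Tannakian categories need not be neutral.

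## 1. Preliminaries on motives of level one

**1.1.** We use the category $\mathrm{DM}(S)$ of Beilinson motives [CD]. It is the homotopy category of a $\mathbb Q$-linear presentably symmetric monoidal stable ∞-category. For $f\colon Y\to S$ smooth,

$$\mathrm{Hom}(\mathbf 1,f_*\mathbf 1(q)[p])=H^p_{\mathcal M}(Y,\mathbb Q(q)).$$

We need the following facts about these groups; see [CD, §14] and [PL].

- (a) They vanish if $q<0$ or $p>2q$, and equal $\mathrm{CH}^q(Y)$ if $p=2q$.
- (b) For $q=0$ they consist of the locally constant functions, in degree $0$. For $q=1$ they consist of $\mathcal O(Y)^*\otimes\mathbb Q$ in degree $1$ and $\mathrm{Pic}(Y)\otimes\mathbb Q$ in degree $2$.

**1.2.** A 1-motive $X=[L\to G]$, with $G$ in degree $0$, is a complex of étale sheaves and so defines an object $M_1(X)$ of $\mathrm{DM}(S)$. Put $H^1(X)=M_1(X)^\vee[1]$.

By [AHP], for a semi-abelian scheme $f\colon G\to S$ there is a natural isomorphism of algebras $f_*\mathbf 1\cong\bigoplus_i\wedge^iH^1(G)[-i]$. For an abelian scheme $A$ of relative dimension $g$ we have $\wedge^{2g+1}H^1(A)=0$ and $H^1(A)^\vee\cong H^1(A^t)(1)$; see [Kü], [Mo, §2].

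**1.3.** An *Artin motive* is a direct summand of $p_*\mathbf 1$ with $p\colon S'\to S$ finite étale. An object is *pure of weight $w$* if it is a summand of a finite sum of objects

$$p_*\mathbf 1\otimes H^1(A_1)\otimes\cdots\otimes H^1(A_r)(m),\qquad r-2m=w,$$

where the $A_i$ are abelian schemes. By 1.1(a), morphisms between pure objects of equal weight are algebraic cycles, and

$$\mathrm{Hom}(P,P')=0\quad\text{if }P,P'\text{ are pure of weights }w<w'.\tag{1}$$

The pure objects *of level one* are the Artin motives (weight $0$), the summands of objects $H^1(A)$ (weight $1$), and the Artin motives twisted by $\mathbf 1(-1)$ (weight $2$). Note that $p_*\mathbf 1\otimes H^1(A)$ is of level one, being the $H^1$ of a Weil restriction.

An object is *of level one* if it is an iterated extension of pure objects of level one. Each $H^1(X)$ is of level one, by the weight filtration of $X$. If $H$ is of level one, so is $H^t:=H^\vee(-1)$.

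**1.4. Lemma.** — *Let $P,P'$ be pure of level one, of weights $w,w'$.*

*(i) If $w<w'$, then $\mathrm{Hom}(P,P'[n])=0$ for all $n$.*

*(ii) If $w=w'$, then $\mathrm{Hom}(P,P'[n])=0$ for $n\ne0$. The algebra $\mathrm{End}(P)$ is semisimple.*

*(iii) If $w>w'$, then $P\otimes P'^\vee$ is pure of level one and $\mathrm{Hom}(P,P'[n])=0$ for $n\le0$. Moreover*

$$\mathrm{Hom}(H^1(A),\mathbf 1[1])=A(S)\otimes\mathbb Q,\qquad \mathrm{Hom}(p_*\mathbf 1(-1),\mathbf 1[1])=\mathcal O(S')^*\otimes\mathbb Q .$$

*Proof.* According as $w'-w=2,1,0,-1,-2$, the object $P^\vee\otimes P'$ is a summand of

$$p_*\mathbf 1(-1),\qquad H^1(A),\qquad p_*\mathbf 1\ \text{ or }\ H^1(A)\otimes H^1(A')(1),\qquad H^1(A)(1),\qquad p_*\mathbf 1(1).$$

Apply 1.1. Locally constant functions and units on an abelian scheme come from $S$, so they do not contribute to a summand containing a factor $H^1$. The linear part of $\mathrm{Pic}(A)\otimes\mathbb Q$ is $A^t(S)\otimes\mathbb Q$. The bilinear part of $\mathrm{Pic}(A\times_SA')\otimes\mathbb Q$ is $\mathrm{Hom}(A',A^t)\otimes\mathbb Q$. Endomorphism algebras of abelian schemes over $S$ and of Artin motives are semisimple. ∎

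**1.5.** Let $\mathcal K\subset\mathrm{DM}(S)$ be the full subcategory of summands of finite sums of pure objects. It is rigid, $\mathrm{End}(\mathbf 1)=\mathbb Q$, and each object is killed by an exterior power. Let $\mathcal P$ be its quotient by numerical equivalence. The results of André–Kahn [AK] and O'Sullivan [OS, §4] on Kimura categories give the following.

- (a) The category $\mathcal P$ is semisimple abelian. The projection $\mathcal K\to\mathcal P$ has nilpotent kernel on each endomorphism ring, and it has a tensor section $T\colon\mathcal P\to\mathcal K$.
- (b) Two tensor functors from a semisimple Tannakian category over $\mathbb Q$ to $\mathcal K$ that have the same projection to $\mathcal P$ are isomorphic.

The category $\mathcal P$ is Tannakian, with fibre functor $\omega T$. By (1) it is graded by weight. By (a), $T$ sends the class of a pure object to an isomorphic object. By (a) and Lemma 1.4, $T$ is fully faithful on objects of level one.

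## 2. Some inputs from higher algebra

In this section $\mathcal P$ is any semisimple Tannakian category over $\mathbb Q$, and $\mathcal C$ is a $\mathbb Q$-linear presentably symmetric monoidal stable ∞-category. A *morphism* of such ∞-categories is a symmetric monoidal functor that preserves colimits. Put $\mathcal D=D(\mathrm{Ind}\,\mathcal P)$.

**2.1.** We use two universal properties of $\mathrm{GL}_n$.

Tensor functors from $\mathrm{Rep}(\mathrm{GL}_n)$ to a pseudo-abelian tensor category correspond to dualizable objects of rank $n$ killed by $\wedge^{n+1}$. This is classical invariant theory.

Iwanari [Iw, §3] proves the following coherent version. Evaluation at the standard representation identifies the space of morphisms $D(\mathrm{Ind}\,\mathrm{Rep}\,\mathrm{GL}_n)\to\mathcal C$ with the space of objects $V$ such that $\wedge^{n+1}V=0$ and $\wedge^nV$ is invertible.

**2.2. Proposition.** — *Every tensor functor $T\colon\mathcal P\to h\mathcal C$ is isomorphic to the restriction of a morphism $F_0\colon\mathcal D\to\mathcal C$. The isomorphism class of $F_0$ is determined by that of $T$.*

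*Proof.* Let $\Gamma=\prod_V\mathrm{GL}_{\mathrm{rk}(V)}$, with $V$ running over the simple objects of $\mathcal P$. Let $\mathcal D_\Gamma$ be the derived ∞-category of its representations; it is the coproduct of those of the factors. By 2.1 we have a tensor functor $e\colon\mathrm{Rep}(\Gamma)\to\mathcal P$ sending the standard representations to the objects $V$. We also have a morphism $\Phi\colon\mathcal D_\Gamma\to\mathcal C$ whose restriction is isomorphic to $Te$.

Apply the right adjoints of $e$ and $\Phi$ to the unit objects. This gives an ordinary commutative $\Gamma$-algebra $B$ and a commutative algebra $C$ in $\mathcal D_\Gamma$, with

$$\mathrm{Hom}_\Gamma(W,B)=\mathrm{Hom}_{\mathcal P}(eW,\mathbf 1),\qquad \mathrm{Hom}_\Gamma(W,H^0C)=\mathrm{Hom}_{h\mathcal C}(\Phi W,\mathbf 1).$$

Since $e$ is essentially surjective, $\mathcal P$ is equivalent to the category of free modules $B\otimes W$, and $\mathcal D\simeq\mathrm{Mod}_B(\mathcal D_\Gamma)$. Extensions of $\Phi$ to a morphism $\mathcal D\to\mathcal C$ therefore correspond to algebra maps $B\to C$ [Lu, §4.8.5]. In the same way, extensions of $\Phi|_{\mathrm{Rep}(\Gamma)}$ to a tensor functor $\mathcal P\to h\mathcal C$ correspond to algebra maps $B\to H^0C$. It remains to show that

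$$\pi_0\mathrm{Map}(B,C)\to\mathrm{Hom}(B,H^0C)$$

is bijective.

Over a field where $\mathcal P$ has a fibre functor, with pro-reductive group $\Gamma_0$, the algebra $B$ becomes $\mathcal O(\Gamma/\Gamma_0)$. This is a filtered union of smooth algebras. Hence the cotangent complex $\mathbb L_B$ is concentrated in degree $0$.

As $B$ is connective, we may replace $C$ by $\tau^{\le0}C$. For $n\ge1$, the map $\tau^{\ge-n}C\to\tau^{\ge1-n}C$ is a square-zero extension by $H^{-n}(C)[n]$ [Lu, §7.4.1]. The obstruction to lifting a map from $B$ lies in the equivariant group $\mathrm{Ext}^{n+1}_B(\mathbb L_B,H^{-n}C)$. The space of lifts has $\pi_k=\mathrm{Ext}^{n-k}_B(\mathbb L_B,H^{-n}C)$.

Equivariant $B$-modules form the semisimple category $\mathrm{Ind}\,\mathcal P$, so all positive Ext groups vanish. The space of lifts is thus non-empty and $(n-1)$-connected. Passing to the limit over $n$ proves the bijection. ∎

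## 3. Distinguished morphisms

**3.1.** We return to $T\colon\mathcal P\to\mathrm{DM}(S)$ of 1.5, and lift it to $F_0$ by Proposition 2.2. Let $\mathcal A$ be the image of $\mathbf 1$ under the right adjoint of $F_0$. It is a commutative algebra in $\mathcal D$, and

$$\mathrm{Hom}\bigl(V\otimes V'^\vee,H^n(\mathcal A)\bigr)=\mathrm{Hom}_{\mathrm{DM}(S)}(TV,TV'[n])\qquad(V,V'\in\mathcal P).\tag{2}$$

Every object $Y$ of $\mathcal D$ is functorially the sum of its isotypic parts. For $w=1,2$, let $Y^{\langle w\rangle}$ be the sum of the parts belonging to simple objects of level one and weight $w$. By Lemma 1.4(iii),

$$H^n(\mathcal A^{\langle w\rangle})=0\qquad(n\le0).\tag{3}$$

**3.2.** Put $E_1=H^1(\mathcal A^{\langle1\rangle})$. By (3) we have $E_1[-1]=\tau^{\le1}\mathcal A^{\langle1\rangle}$, which gives an algebra map

$$\mathcal N_1:=\mathrm{Sym}(E_1[-1])\to\mathcal A .$$

Let $\Psi$ be the fibre of $\mathcal N_1^{\langle2\rangle}\to\mathcal A^{\langle2\rangle}$. The source is a summand of $(\wedge^2E_1)[-2]$, so $H^n(\Psi)=0$ for $n\le1$ by (3). Put $E_2=H^2(\Psi)$.

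The map $E_2[-2]=\tau^{\le2}\Psi\to\mathcal N_1$ comes with a null-homotopy of its composite to $\mathcal A$. We obtain an algebra map

$$\mathcal N:=\mathcal N_1\otimes_{\mathrm{Sym}(E_2[-2])}\mathbf 1\longrightarrow\mathcal A .$$

No choices have been made beyond $F_0$.

By the Koszul resolution, $\mathcal N$ is represented by the differential graded algebra $\wedge^\bullet E$, with $E=E_1\oplus E_2$ in degree $1$. The differential vanishes on $E_1$ and maps $E_2$ to $\wedge^2E_1$. The object $E_w$ has weight $w$.

**3.3. Lemma.** — *For $w=1,2$, the map $H^n(\mathcal N^{\langle w\rangle})\to H^n(\mathcal A^{\langle w\rangle})$ is bijective for $n\le1$ and injective for $n=2$. In particular $H^1(\mathcal N)\to H^1(\mathcal A)$ is injective.*

*Proof.* For $w=1$ we have $\mathcal N^{\langle1\rangle}=E_1[-1]$. For $w=2$, the object $\mathcal N^{\langle2\rangle}$ is the cone of $\tau^{\le2}\Psi\to\mathcal N_1^{\langle2\rangle}$, while $\mathcal A^{\langle2\rangle}$ is the cone of $\Psi\to\mathcal N_1^{\langle2\rangle}$. The fibre of the map between them is therefore $\tau^{\ge3}\Psi$. The last assertion follows because $H^1(\mathcal N)\subset E$. ∎

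**3.4.** Let $\mathcal T$ be the category of objects $V\in\mathcal P$ equipped with a flat connection. This means a map $\nabla\colon V\to E\otimes V$ such that $d+\nabla$ has square zero on $\wedge^\bullet E\otimes V$. Morphisms commute with $\nabla$. Kernels, cokernels, tensor products and duals are formed in $\mathcal P$, so $\mathcal T$ is Tannakian.

We regard $\mathcal P$ as the subcategory where $\nabla=0$. Since $E$ has positive weights, $W_mV=\bigoplus_{w\le m}V_w$ is a subobject of $V$, and the graded pieces of this filtration lie in $\mathcal P$.

The differential graded module $(\wedge^\bullet E\otimes V,d+\nabla)$ is thus an iterated extension of free modules. Derived tensor products and derived morphism complexes between such modules can be computed without further resolution. The morphism complex lies in degrees $\ge0$. Its $0$-cocycles are the morphisms of $\mathcal T$, and its $1$-cocycles are the flat connections on extensions.

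Consequently $\mathcal T$ is a full tensor subcategory of $h\mathrm{Mod}_{\mathcal N}(\mathcal D)$, and $\mathrm{Hom}(V,V'[1])=\mathrm{Ext}^1_{\mathcal T}(V,V')$. Intrinsically, it consists of the iterated extensions of free modules on objects of $\mathcal P$.

The map $\mathcal N\to\mathcal A$ is adjoint to an algebra map $F_0(\mathcal N)\to\mathbf 1$. Define

$$F\colon\mathrm{Mod}_{\mathcal N}(\mathcal D)\to\mathrm{DM}(S),\qquad F(Y)=F_0(Y)\otimes_{F_0(\mathcal N)}\mathbf 1 .$$

**3.5. Theorem.** — *The restriction $F\colon\mathcal T\to\mathrm{DM}(S)$ is a tensor functor that extends $T$ and sends short exact sequences to triangles. The functor $\omega F$ is a fibre functor. Moreover, $F$ induces an equivalence from the objects whose graded pieces have level one onto the motives of level one. Between such objects it is bijective on $\mathrm{Ext}^1$.*

*Proof.* The first assertion follows from 3.4. By the weight filtration, $\omega F(V)$ is concentrated in degree $0$. So $\omega F$ is an exact tensor functor, and hence faithful.

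Let $V,V'\in\mathcal P$ be of level one and of weights $w,w'$. We claim that

$$\mathrm{Hom}_{\mathcal N}(V,V'[n])\to\mathrm{Hom}_{\mathrm{DM}(S)}(FV,FV'[n])\tag{4}$$

is bijective for $n\le1$ and injective for $n=2$. By (2), this map is obtained by applying $\mathrm{Hom}(V\otimes V'^\vee,-)$ to $H^n(\mathcal N)\to H^n(\mathcal A)$.

- If $w<w'$, both sides vanish, by Lemma 1.4(i) and because $\mathcal N$ has no negative weights.
- If $w=w'$, use Lemma 1.4(ii), the last sentence of 1.5, and the fact that the weight $0$ part of $\mathcal N$ is $\mathbf 1$.
- If $w>w'$, use Lemmas 1.4(iii) and 3.3.

By the five lemma, the claim about (4) extends to iterated extensions in both variables. The case $n=0$ gives full faithfulness. The case $n=1$ gives the statement on $\mathrm{Ext}^1$, and essential surjectivity follows by induction on the length. ∎

**3.6.** *Proof of Theorem 1(i) and (ii).* By Theorem 3.5, each motive of level one has a lift to $\mathcal T$, unique up to a unique isomorphism. For a tensor construction $M$, apply the same formula to these lifts. This gives $\widetilde M\in\mathcal T$ with an isomorphism $F\widetilde M\cong M$. Define

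$$\mathrm{DHom}(M,N)=F\bigl(\mathrm{Hom}_{\mathcal T}(\widetilde M,\widetilde N)\bigr).$$

These spaces are finite-dimensional and closed under the tensor operations. They contain all morphisms between motives of level one, and $\omega$ is injective on them.

They do not depend on the choices made. Indeed, $F_0$ is unique up to isomorphism by 1.5(b) and Proposition 2.2. Such an isomorphism transports $\mathcal A$, $\mathcal N$, $\mathcal T$ and $F$, and hence also the lifts $\widetilde M$.

Let $b\colon S'\to S$ be a morphism of bases, and mark objects over $S'$ with a prime. Let $u\colon\mathcal P\to\mathcal P'$ be the projection of $b^*T$. By 1.5(b) and Proposition 2.2 we have $b^*F_0\cong F_0'u$. This gives an algebra map $u\mathcal A\to\mathcal A'$.

The functor $u$ is exact and preserves weights and level one. The truncations and fibres in 3.2 therefore give a compatible map $u\mathcal N\to\mathcal N'$. Extension of scalars along it is a tensor functor $\widetilde u\colon\mathcal T\to\mathcal T'$ with $F'\widetilde u\cong b^*F$. This proves stability under base change.

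On abelian schemes, the distinguished cycles map bijectively to numerical classes. They are stable under products, pull-backs along homomorphisms and, by duality, push-forwards. By O'Sullivan's characterization they are therefore the symmetrically distinguished cycles. ∎

## 4. Realizations

**4.1.** Assume (H) or (T); for the realization functor in case (H) see [Tu]. For $V\in\mathcal T$ we abbreviate $\rho F(V)$ to $\rho V$. This defines an exact tensor functor $\mathcal T\to\mathcal R$. We use two standard facts.

**(R1)** For $V\in\mathcal P$ the object $\rho V$ is semisimple, and objects of different weights have no common constituent. If $Z\in\mathcal P$ is a sum of objects of level one, then $\mathrm{End}_{\mathcal R}(\rho Z)=\mathrm{End}(Z)\otimes\Lambda$.

In case (H) this is [De, §§4.2, 4.4]. In case (T) it follows from Weil's bounds and the theorems of Tate, Zarhin, Mori and Faltings. Homomorphisms of the generic fibres extend over $S$ because $S$ is normal.

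**(R2)** If $Z$ is a sum of pure objects of level one and weight $1$ or $2$, the map

$$\mathrm{Hom}_{\mathrm{DM}(S)}(TZ,\mathbf 1[1])\otimes\Lambda\to\mathrm{Ext}^1_{\mathcal R}(\rho Z,\mathbf 1)$$

is injective.

By Lemma 1.4(iii), this is the Abel–Jacobi or Kummer map on sections of an abelian scheme, or on units of a finite étale cover. In case (H), a non-torsion section or unit is non-torsion at some complex point, and there its extension class is non-zero. In case (T), the rational points of an abelian variety over a finitely generated field form a finitely generated group. The multiplicative group of such a field is the product of a finite group and a free abelian group. For both groups, the tensor product with $\mathbb Z_\ell$ injects into the $\ell$-adic completion, and Kummer theory gives (R2).

For $V\in\mathcal T$, let $V^0=\mathrm{Ker}(\nabla)$. It is the largest subobject of $V$ that lies in $\mathcal P$.

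**4.2. Lemma.** — *If $Y\in\mathcal R$ is semisimple, every morphism $\varphi\colon Y\to\rho V$ factors through $\rho(V^0)$.*

*Proof.* Put $V^{-1}=0$ and define $V^m$ by $V^m/V^{m-1}=(V/V^{m-1})^0$. This filtration is exhaustive, since $\nabla$ kills the part of lowest weight in any object. Suppose that $\varphi$ factors through $\rho(V^m)$ with $m\ge1$. We show that it factors through $\rho(V^{m-1})$.

Put $U=V^m/V^{m-2}$ and $Q=U/U^0=V^m/V^{m-1}$. The connection of $U$ induces an injection $Q\to E\otimes U^0$. By flatness its image is killed by $d\otimes1$. It therefore lies in $Z\otimes U^0$ for some subobject $Z\subset H^1(\mathcal N)$ of finite length.

The inclusion $Z\subset E$ defines a flat connection on $J=\mathbf 1\oplus Z$, and so an extension

$$0\to\mathbf 1\to J\to Z\to0$$

in $\mathcal T$. A splitting $U=U^0\oplus Q$ in $\mathcal P$ gives an embedding $U\to J\otimes U^0$ in $\mathcal T$, which induces the inclusion $Q\subset Z\otimes U^0$. Thus $\varphi$ yields a morphism

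$$\psi\colon Y':=Y\otimes\rho(U^0)^\vee\to\rho J .$$

We must show that its projection $\bar\psi\colon Y'\to\rho Z$ vanishes.

Both $Y'$ and $\rho Z$ are semisimple, because tensor products preserve semisimplicity in characteristic $0$. Hence there is $t\colon\rho Z\to Y'$ such that $a=\bar\psi t$ is a projector onto the image of $\bar\psi$. Since $a$ lifts to $\rho J$, we have $a^*[\rho J]=0$. On the other hand, $a\mapsto a^*[\rho J]$ is the composite

$$\mathrm{End}_{\mathcal R}(\rho Z)=\mathrm{End}(Z)\otimes\Lambda\to\mathrm{Hom}(Z,H^1\mathcal A)\otimes\Lambda\to\mathrm{Ext}^1_{\mathcal R}(\rho Z,\mathbf 1).$$

The first arrow is injective by Lemma 3.3, and the second by (2) and (R2). So $a=0$, and $\bar\psi=0$. ∎

The first part of the next result is Theorem 3. The converse implication in Theorem 3 is immediate.

**4.3. Theorem.** — *Let $V,V'\in\mathcal T$.*

*(i) Let $\varphi\colon\rho V'\to\rho V$ be a morphism in $\mathcal R$. Suppose $\mathrm{gr}^W\varphi=\rho(u)$ for a morphism $u$ of the underlying objects of $\mathcal P$. Then $u$ is a morphism in $\mathcal T$, and $\varphi$ is its realization.*

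*(ii) The map $\mathrm{Ext}^1_{\mathcal T}(\mathbf 1,V)\otimes\Lambda\to\mathrm{Ext}^1_{\mathcal R}(\mathbf 1,\rho V)$ is injective.*

*Proof.* (i) By duality we may take $V'=\mathbf 1$. By Lemma 4.2 and (R1), $\varphi$ factors through $\rho P$, where $P$ is the weight $0$ part of $V^0$. The same then holds for $\mathrm{gr}^W\varphi$. As $\rho$ is faithful on $\mathcal P$, the morphism $u$ factors through $P$, and so it commutes with $\nabla$. Its realization and $\varphi$ are morphisms to $\rho P$ with the same associated graded. They are therefore equal.

(ii) Let $x_1,\dots,x_r$ be extension classes that are linearly independent over $\mathbb Q$. They define an extension $0\to V\to U\to\mathbf 1^r\to0$. A non-trivial $\Lambda$-linear relation between their realizations gives a morphism $\mathbf 1\to\rho U$ with non-zero image in $\rho(\mathbf 1^r)$. By Lemma 4.2, the map $U^0\to\mathbf 1^r$ is then non-zero. Since $U^0$ is semisimple, the extension splits over a non-zero subobject of $\mathbf 1^r$. This contradicts the independence of the $x_i$. ∎

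**4.4.** *Proof of Theorem 1(iii).* First assume (H), or (T) in characteristic $0$. By duality it suffices to treat a morphism $f\colon\mathbf 1\to FV$.

By (1), $\mathrm{Hom}(\mathbf 1,F(V/W_0V))=0$, so $f$ factors through $F(W_0V)$. Projection gives an algebraic cycle $f_0\colon\mathbf 1\to T(V_0)$ with

$$\rho(f_0)=\mathrm{gr}^W\rho(f).\tag{5}$$

Let $u$ be the class of $f_0$ in $\mathcal P$. Then $f_0-T(u)$ is numerically trivial over $S$. Cycles on the generic fibre extend over $S$, and cycles on the geometric generic fibre can be averaged over a finite Galois group. So $f_0-T(u)$ is numerically trivial on the geometric generic fibre.

Numerical and homological equivalence agree on abelian varieties in characteristic $0$ [Li]. Thus $\rho(f_0)=\rho(u)$. By Theorem 4.3(i), $f$ has the same realization as a distinguished morphism.

If $S$ is smooth over an arbitrary field of characteristic $0$, then $S$, the 1-motives and $f$ descend to a finitely generated subfield, by continuity of $\mathrm{DM}$ [CD, §14.3]. Apply case (T) there and change base. The sum is direct by Theorem 1(ii). ∎

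The same proof works in case (T) in positive characteristic whenever numerical and homological equivalence agree on the abelian varieties involved.

**4.5. Corollary.** — *Assume (H). Let $H=H^1(X)$, and suppose that the Hodge classes in all tensor constructions on $\mathrm{gr}^WH$ are algebraic. Then $\rho$ is an equivalence between the Tannakian categories generated by $\widetilde H,\mathbf 1(1)$ and by $\rho H,\mathbb Q(1)$. In particular, the latter category has a tensor functor to $\mathrm{DM}(S)$ that is a section of the realization and sends short exact sequences to triangles.*

*Proof.* Full faithfulness follows from Theorem 4.3(i) and [Li]. It remains to lift subobjects. Let $Y\subset\rho V$ have rank $r$. The line $\wedge^rY$ is simple, so it lies in $\rho\bigl((\wedge^rV)^0\bigr)$ by Lemma 4.2. By fullness and semisimplicity it equals $\rho P$ for a subobject $P\subset(\wedge^rV)^0$. Then $Y$ is the realization of the kernel of $V\to P^\vee\otimes\wedge^{r+1}V$. ∎

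## 5. Decompositions and the Lie algebra action

Let $H=H^1(X)$ have rank $n$, and write $R=R(X/S)$. Identities between distinguished morphisms may be checked after applying $\omega$. Since $\omega F$ is a fibre functor, $\omega$ remains injective on $\mathrm{DHom}\otimes\mathbb Q_\ell$.

**5.1.** Let $D\subset\mathrm{End}(H)$ be a simple subalgebra with centre $K$. Put $e=[K:\mathbb Q]$ and $d^2=\dim_KD$. The irreducible polynomial representations of $D^*$ over $\mathbb Q$ are indexed by Galois orbits $\xi$ of families $(\lambda_\sigma)_{\sigma\colon K\to\overline{\mathbb Q}}$ of partitions with at most $d$ parts [Mo, §1]. Put $\|\xi\|=\sum|\lambda_\sigma|$.

Call $\xi$ *admissible* if every $\lambda_\sigma$ fits in the rectangle with $d$ rows and $n/ed$ columns. Let $\xi^\star$ be obtained by taking complements in this rectangle.

**5.2. Theorem.** — *There is a unique $D^*$-stable decomposition $R=\bigoplus_\xi R^{(\xi)}$ such that $\mathrm{Hom}(M,R^{(\xi)})$ is $\xi$-isotypic for every $M\in\mathrm{DM}(S)$. Its projectors are distinguished, and $R^{(\xi)}\ne0$ exactly when $\xi$ is admissible. If $i=\|\xi\|$, then $R^{(\xi)}=H^{(\xi)}[-i]$ for a summand $H^{(\xi)}$ of $\wedge^iH$, and*

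$$(H^{(\xi)})^\vee\cong H^{(\xi^\star)}\otimes(\det H)^{-1},\qquad H^{(\xi)}\cong (H^t)^{(\xi^\star)}(n-i)\otimes\det H .$$

*Here $D^{\mathrm{opp}}$ acts on $H^t$ by transposition.*

*Proof.* The trace of $D$ on $H$ takes values in $\mathrm{End}(\mathbf 1)=\mathbb Q$. Hence, over $\overline{\mathbb Q}_\ell$, we have $\omega H=\bigoplus_\sigma U_\sigma\otimes H_\sigma$, where $U_\sigma$ is the standard $d$-dimensional module and every $H_\sigma$ has dimension $n/ed$. The Cauchy formula gives

$$\wedge^\bullet\omega H=\bigoplus_{(\lambda_\sigma)}\ \bigotimes_\sigma \mathbb S_{\lambda_\sigma}(U_\sigma)\otimes\mathbb S_{\lambda_\sigma'}(H_\sigma),$$

where $\lambda'$ is the conjugate partition.

The $\mathbb Q$-span of the image of $D^*$ in $\mathrm{End}(R)$ consists of distinguished morphisms. It is therefore a semisimple algebra whose simple modules are exactly the admissible representations. Its central idempotents $\varepsilon_\xi$ give the decomposition.

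If $\bigoplus R'_\xi$ is another such decomposition, the inclusion $R'_\xi\to R$ lies in the $\xi$-isotypic part of $\mathrm{Hom}(R'_\xi,R)$. It is then fixed by $\varepsilon_\xi$, which proves uniqueness.

The pairing $\wedge^iH\otimes\wedge^{n-i}H\to\det H$ is perfect in $\mathcal T$, and $D^*$ acts on $\det H$ through the weight given by the full rectangle. This proves the first duality. The second follows from $\wedge^kH^t=(\wedge^kH)^\vee(-k)$. ∎

**5.3.** The object $H\oplus H^t$ carries a hyperbolic symmetric form with values in $\mathbf 1(-1)$. Its isometries form an algebraic group $\mathbf O$ over $\mathbb Q$. The Lie algebra $\mathfrak g$ of $\mathbf O$ is graded by the cocharacter that acts by $t$ on $H$ and by $t^{-1}$ on $H^t$:

$$\mathfrak g_{-2}=\mathrm{Hom}((\wedge^2H)(1),\mathbf 1),\qquad\mathfrak g_0=\mathrm{End}(H),\qquad\mathfrak g_2=\mathrm{Hom}(\mathbf 1,(\wedge^2H)(1)).$$

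All its elements are distinguished, being endomorphisms of a motive of level one. For an abelian scheme this is Moonen's Lie algebra. In general it is not reductive.

Let $\mathfrak g_2$ act on $R$ by exterior multiplication and $\mathfrak g_{-2}$ by contraction, normalized as in the spin representation. Let $\alpha\in\mathfrak g_0$ act by the induced derivation minus $\mathrm{tr}(\alpha)/2$. These operators are *ungraded correspondences*, meaning elements of $\mathrm{Hom}^*(R,R)$, where

$$\mathrm{Hom}^*(M,N)=\bigoplus_m\mathrm{Hom}(M,N(m)[2m]).$$

Let $\mathfrak l\subset\mathfrak g$ be the Lie algebra of a connected reductive subgroup of $\mathbf O$ that contains the grading cocharacter. One may take a Levi subgroup of $\mathbf O^\circ$. For an abelian scheme this gives $\mathfrak l=\mathfrak g$.

**5.4. Theorem.** — *(i) These operators define an action of $\mathfrak g$ on $R$. If $\gamma\in\mathfrak g_2$ induces an isomorphism $H^t\to H$, then $\gamma^j\colon H^{n/2-j}(X)\to H^{n/2+j}(X)(j)$ is an isomorphism for all $j\ge0$.*

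*(ii) There is a unique $\mathfrak l$-stable decomposition $R=\bigoplus_\psi R_\psi$, indexed by finitely many irreducible $\mathfrak l$-modules $V_\psi$, such that each $\mathrm{Hom}^*(M,R_\psi)$ is $\psi$-isotypic. If $D\subset\mathfrak l$, its projectors commute with those of Theorem 5.2.*

*(iii) Put $B_\psi=\mathrm{End}_{\mathfrak l}(V_\psi)$. There is a motive $P_\psi$ with a right $B_\psi$-action such that $R_\psi\cong P_\psi\otimes_{B_\psi}V_\psi$ by ungraded correspondences.*

*Proof.* (i) On cohomology, the operators give the restriction to $\mathfrak g$ of the spin representation of $\mathfrak{so}(\omega H\oplus\omega H^\vee)$. They are distinguished, so they satisfy the same commutation relations in $\mathrm{DM}(S)$. The map $\gamma^j$ is a morphism of $\mathcal T$. It is bijective on cohomology by linear algebra, hence it is an isomorphism.

(ii) The spin representation is semisimple under a reductive subgroup. So the graded algebra $\mathcal E\subset\mathrm{Hom}^*(R,R)$ generated by $\mathfrak l$ is finite-dimensional and semisimple. Its central idempotents commute with the grading operator and therefore have degree $0$. They give the decomposition, and uniqueness follows as in 5.2. If $D\subset\mathfrak l$, they commute with the connected algebraic group $D^*$, and hence with its span.

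(iii) The simple factor of $\mathcal E$ belonging to $\psi$ is $\mathrm{End}_{B_\psi}(V_\psi)$. Choose a homogeneous $B_\psi$-basis of $V_\psi$, and let $P_\psi$ be the image of the first diagonal matrix unit. The corresponding corner ring is $B_\psi^{\mathrm{opp}}$. The other matrix units give the required isomorphism. ∎

**5.5.** *Proof of Theorem 2.* Parts (i) and (ii) are Theorems 5.2 and 5.4.

For (iii), a morphism $H^i(X)[-i]\to H^j(X)[-j]$ with $i\ne j$ is killed by $\omega$. Theorem 1(iii) therefore gives

$$\mathrm{End}(R)=\Bigl(\prod_i\mathrm{DHom}\bigl(H^i(X),H^i(X)\bigr)\Bigr)\oplus\mathrm{Ker}(\omega).$$

Each $H^i(X)$ is killed by an exterior power, so $R$ is finite-dimensional in Kimura's sense. The ideal $\mathrm{Ker}(\omega)$ is numerically trivial, and hence nilpotent [AK, §9].

The distinguished parts of a complete system of orthogonal idempotents form another such system, and it is the only distinguished system with the same cohomology. The two systems agree modulo a nilpotent ideal, so they are conjugate. ∎

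## 6. Application: Beilinson's Hodge conjecture

**6.1.** *Proof of Theorem 4.* Let $Y$ be the rational character group of the torus of $G$. Then

$$\mathrm{gr}^WH^i(G)=\bigoplus_{a+b=i}H^a(A)\otimes(\wedge^bY)(-b).$$

The associated graded of a Hodge class on $G$ is thus a tuple of Hodge classes on $A$. Suppose that these are algebraic. By [Li] they are classes of distinguished cycles. By Theorem 4.3(i), the original class comes from

$$\mathrm{DHom}(\mathbf 1,H^i(G)(j))\subset H^i_{\mathcal M}(G,\mathbb Q(j)).$$

Conversely, a Hodge class on $A$ is the associated graded of its pull-back to $G$. If that pull-back is motivic, the class is algebraic by (5). ∎

The cycle map is therefore surjective, for instance, if $A$ is a product of elliptic curves, or if $\dim A\le4$ [Ma]. The Hodge conjecture for abelian varieties with complex multiplication, announced in [Op], covers further cases.

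The same proof applies to a product of smooth complex curves, with the product of their compactifications in place of $A$. Indeed, the motive of a smooth curve is a sum of shifted motives of level one.

**6.2.** For a semi-abelian scheme $G/S$ put

$$\mathrm{DH}(G)=\bigoplus_{i,j}\mathrm{DHom}(\mathbf 1,H^i(G)(j))\subset\bigoplus_{i,j}H^i_{\mathcal M}(G,\mathbb Q(j)).$$

Call a divisor class *symmetric* if $[m]^*$ acts on it by $m^2$ for all $m$, and *antisymmetric* if $[m]^*$ acts by $m$. The Abel–Jacobi class of an element of $\mathrm{Hom}(\mathbf 1,H^i(G)(j)[1])$ is its realization in $\mathrm{Ext}^1_{\mathcal R}(\mathbf 1,\rho H^i(G)(j))$.

The next result extends the two injectivity theorems for abelian varieties in [Mo, §8]. The second of those assumes that the endomorphism algebra is simple.

**6.3. Theorem.** — *(i) $\mathrm{DH}(G)$ is a subalgebra on which the cycle class map is injective in every bidegree. It contains the characters of $G$, the symmetric divisor classes, and the pull-backs of the symmetrically distinguished cycles on the abelian quotient.*

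*(ii) Assume (H) or (T). Let $\mathcal J$ be the $\mathrm{DH}(G)$-module generated by the antisymmetric divisor classes and the units of $S$. The Abel–Jacobi map is injective on $\mathcal J\otimes\Lambda$ in every bidegree.*

*Proof.* (i) A character is a morphism $\mathbf 1(-1)\to H^1(G)$. A symmetric divisor class is a skew morphism $H^1(G)^t\to H^1(G)$. Both are morphisms between motives of level one, so they are distinguished. The rest follows from Theorem 1.

(ii) The generators are extension classes of $\mathbf 1(-1)$ by $H^1(G)$ or by $\mathbf 1$. By Theorem 3.5 they come from $\mathcal T$. So do their products with distinguished classes. Apply Theorem 4.3(ii). ∎

**6.4.** *Remark.* — The restriction to level one cannot be removed, even among iterated extensions of abelian motives. The following is an instance of Jannsen's counterexample [Ja, §9].

Let $x,y$ be very general points of a complex abelian surface $A$. The zero-cycle $[x+y]-[x]-[y]+[0]$ has trivial Albanese class, but it is non-zero in $\mathrm{CH}_0(A)$ by Mumford's theorem. Let $U$ be the complement of its support. The cycle is the residue of a Hodge class in $H^3(U,\mathbb Q(2))$, whose associated graded is algebraic. By the localization sequence, this class does not come from $H^3_{\mathcal M}(U,\mathbb Q(2))$. Thus the analogues of Theorems 3 and 4 fail for $U$.
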